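\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}

\title{A short elementary proof of Jin's $3+\epsilon$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin proved by nonstandard analysis that, for some $\epsilon>0$ and all
large $k$, a set $A$ of $k$ integers with $|A+A|=3k-3+b$ and
$0\le b\le\epsilon k$ lies in an arithmetic progression of length at most
$2k-1+2b$ or in a bi-arithmetic progression of length at most $k+b$.
We give a short finite proof, with $\epsilon=10^{-12}$ and $k\ge10^{12}$.
The only addition theorems we quote are Kneser's theorem and the $3k-4$
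theorem.
\end{abstract}

\section{Introduction}

For a set $U$ we write $jU$ for the $j$-fold sumset. A
\emph{bi-arithmetic progression} is a union $I_0\cup I_1$ of two arithmetic
progressions with the same difference such that $2I_0$, $I_0+I_1$ and
$2I_1$ are pairwise disjoint. Its length is $|I_0|+|I_1|$.

\begin{theorem}\label{main}
Let $A$ be a set of $k\ge10^{12}$ integers with $|2A|=3k-3+b$, where
$0\le b\le10^{-12}k$. Then $A$ is contained in an arithmetic progression of
length at most $2k-1+2b$, or in a bi-arithmetic progression of length at
most $k+b$.
\end{theorem}

\paragraph{Previous results.}
Freiman \cite{F} described the sets with $|2A|\le3k-3$ and also treated
$|2A|=3k-2$. He conjectured that the conclusion of Theorem~\ref{main} holds
for large $k$ whenever $0\le b<k/3-2$. Jin \cite[Theorem~1.4]{J} proved it
for $k>K$ and $0\le b\le\epsilon k$, with unspecified constants $K$ and
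$\epsilon>0$, and observed that both lengths are sharp. His is the only
earlier proof we know of; see \cite{FSS,JM} for later accounts of the
problem. It is a long, deeply nested case analysis in a nonstandard
universe. Besides the $3k-4$ theorem, it relies on the Freiman--Bilu
structure theorem, on Freiman's $3k-3$ theorem and planar $10/3$ theorem,
and on a Kneser-type lemma for cuts from Jin's earlier work.

\paragraph{What is new.}
We prove Jin's theorem in full without those four results and without
nonstandard analysis, and we obtain explicit constants, which we have not
optimised. Jin treats sets of density near $1/2$ and sets of smaller
density by separate arguments; here one argument covers both. We do not
prove Freiman's conjecture in its whole range.

\paragraph{Method and credits.}
Following Lev and Smeliansky \cite{LS}, we reduce $A$ modulo its diameter
$n$ to get a set $S\subset\Z/n\Z$. If the first conclusion fails, then $2S$
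misses at least $b+2$ residues. From these we extract a small set $X$ with
$|S+X|\le|S|+2|X|-3$. We show that $X$ lies in a short progression, and then
that $S$ does. This lifts $A$ to the plane, where it has to lie on two lines.

The plan of passing from a small auxiliary set to $S$, by finding a gap in
$S$ and applying \cite{LS}, is due to Serra and Z\'emor \cite{SZ}. They
carried it out for prime moduli by Hamidoune's isoperimetric method. Our
modulus is arbitrary, and the main new point is that $S$, because it comes
from $A$, cannot be almost invariant under a nonzero subgroup (Steps 1
and~2). The other devices are standard: Dyson's transform, Freiman's use of
a large Fourier coefficient (compare \cite{GR,T}), and counting sums along
parallel lines. The parity computation ending Step~2 also appears in
\cite{J}.

\section{Tools}

In this section $U$ and $V$ are finite and nonempty. For sets of integers,
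$|U+V|\ge|U|+|V|-1$. If $U$ lies in one residue class modulo $d$ and $V$
does not, then splitting $V$ into one class and the rest gives
\begin{equation}\label{split}
|U+V|\ge2|U|+|V|-2.
\end{equation}

\paragraph{Kneser's theorem \cite{K,N}.}
\emph{In an abelian group, if $H=\{z:U+V+z=U+V\}$ is the stabiliser of
$U+V$, then $|U+V|\ge|U+H|+|V+H|-|H|$.}

\medskip
If $V$ meets at least two cosets of $H$, then $|V+H|-|H|\ge|V+H|/2$. This
gives the first of two well-known consequences, and the second follows from
the first by induction.
\begin{itemize}
\item[(K1)] If $|U+V|<|U|+|V|/2$, then $V$ lies in one coset of the
stabiliser of $U+V$.
\item[(K2)] If $0\in V$ and $V$ generates the group $Q$, then
$|jV|\ge\min\{|Q|,(j+1)|V|/2\}$ for all $j\ge1$.
\end{itemize}

\paragraph{The $3k-4$ theorem (Freiman \cite{F}; Lev--Smeliansky \cite{LS}).}
\emph{Let $U,V\subset\Z$ with $\gcd(U-U)=1$, and write
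$\diam U=\max U-\min U$. Then}
\begin{align}
|2U|&\ge\min\{\diam U+|U|,\ 3|U|-3\},\label{fr}\\
|U+V|&\ge\min\{\diam U+|V|,\ |U|+2|V|-2\}
\quad\text{if }\diam V<\diam U.\label{ls}
\end{align}
Both bounds are short consequences of Kneser's theorem; see \cite{LS,N}.

From now on $A$, $k$ and $b$ are as in Theorem~\ref{main}. The following
lemma supplies the length $k+b$.

\begin{lemma}\label{rows}
Suppose that $A=A_0\cup A_1$, where $|A_0|\ge|A_1|\ge1$ and $2A_0$,
$A_0+A_1$, $2A_1$ are pairwise disjoint. Put $d=\gcd(A_0-A_0)$. Then $A_1$
lies in one class modulo $d$, and the shortest progressions
$I_i\supseteq A_i$ of difference $d$ satisfy $|I_0|+|I_1|\le k+b$.
\end{lemma}

\begin{proof}
Put $k_i=|A_i|$ and $\beta_{ij}=|A_i+A_j|-k_i-k_j+1\ge0$, so that
$\beta_{00}+\beta_{01}+\beta_{11}=b$. Since $k_0-1>b$, the first assertion
follows from \eqref{split}. Translating the two sets separately and
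dividing by $d$ does not change the $\beta_{ij}$, so assume that $d=1$ and
$I_i=[0,\ell_i]$. Let $\eta_i=\ell_i+1-k_i$ be the number of \emph{holes} of
$A_i$, that is, of points of $I_i\setminus A_i$. We must show that
$\eta_0+\eta_1\le b$.

By \eqref{fr}, $\eta_0\le\beta_{00}\le b$, which suffices if $k_1=1$. If
$k_1\ge b+3$, then $\gcd(A_1)=1$ by \eqref{split}, so $\eta_1\le\beta_{11}$
by \eqref{fr}, which again suffices.

Let $2\le k_1\le b+2$, and suppose that $A_0$ meets exactly $t$ classes
modulo $\ell_1$. Then $|A_0+\{0,\ell_1\}|\ge k_0+t$, so
\[
\beta_{01}\ge t+1-k_1,
\]
and in particular $t\le2b+1$. As $A_0$ has at least $2b+2$ points in
$[0,3b+1]$, this forces $\ell_1\le3b+1$. Thus each of the $\ell_1-t$ classes
missed by $A_0$ contains a hole of $A_0$ in $[2b,5b]$. By the pigeonhole
principle, $2A_0\supseteq[2b,2\ell_0-2b]$. Since $\ell_0\ge7b$, for each hole
$y$ of $A_0$ at least one of $y$ and $y+\ell_0$ lies in $2A_0$, and both do
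if $y\in[2b,5b]$. None of these sums is among the $2k_0-1$ elements of
$A_0+\{0,\ell_0\}$. Hence
\[
\beta_{00}\ge\eta_0+\ell_1-t.
\]
Adding the two displayed inequalities finishes the proof.
\end{proof}

\section{Reduction modulo the diameter}

Normalise $A$ so that $\min A=0$, $\max A=n$ and $\gcd(A)=1$. Let $S$ be the
image of $A$ in $G=\Z/n\Z$, and put
\[
m=|S|=k-1,\qquad h=n-2m.
\]
Then $|2A|=3m+b$ and $b+2\le4\cdot10^{-12}m$. If $h\le2b$, the interval
$[0,n]$ has length at most $2k-1+2b$ and we are done. So we assume that
\begin{equation}\label{long}
h\ge2b+1.
\end{equation}
Suppose that $A$ lies in two classes $0,c$ modulo some integer at least $3$.
Then $c$ is coprime to the modulus, so the classes $0,c,2c$ are distinct.
Lemma~\ref{rows} applies, and its progressions lie in these same two classes,
so they form the required bi-arithmetic progression. We therefore also
assume that
\begin{equation}\label{three}
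A\text{ meets at least three classes modulo every }d\ge3.
\end{equation}

\begin{proposition}\label{cyclic}
Under these assumptions there are integers $g,u,v$ with $\gcd(g,n)=1$ and
$v-u\le m-1+b$ such that $S\subseteq\{jg\bmod n:u\le j\le v\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{cyclic}]
Let
\[
\Lambda=\{(a,j)\in\Z^2:a\equiv jg\pmod n\},\qquad
R=\{(a,j)\in\Lambda:0\le a\le n,\ u\le j\le v\}.
\]
By \eqref{long}, $2(v-u)<n$. So each $a\in A$ has a unique lift $(a,j)\in R$,
and
\begin{equation}\label{inj}
\text{distinct points of $R+R$ have distinct first coordinates.}
\end{equation}
The lifts are not collinear, because those of $0$ and $n$ share a second
coordinate that no other lift has.

By Dirichlet's approximation theorem, there are integers $q,\rho$ with
$1\le q\le\sqrt k$, $\rho\equiv qg\pmod n$ and $|\rho|\le n/\sqrt k$. The
nonzero linear form $(qa-\rho j)/n$ is integer-valued on $\Lambda$, and it
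varies by at most $q+(v-u)/\sqrt k\le3\sqrt k$ on $R$. Its level lines
therefore divide the lifts, and hence $A$, into nonempty rows
$A_1,\dots,A_s$, listed in order, with $2\le s\le3\sqrt k+1$.

By \eqref{inj}, each of the two lists
\[
2A_1,\ A_1+A_2,\ 2A_2,\ A_2+A_3,\ \dots,\ 2A_s;
\qquad
2A_1,\ \dots,\ A_1+A_s,\ A_2+A_s,\ \dots,\ 2A_s
\]
consists of $2s-1$ disjoint sets. With $\sigma=|A_1|+|A_s|$, they give
\[
|2A|\ge4k-\sigma-(2s-1),\qquad |2A|\ge2k+(s-1)\sigma-(2s-1).
\]
If $s\ge3$, twice the first inequality plus the second yields
$|2A|\ge\frac{10}3k-6\sqrt k-1$, which is false. So $s=2$, and
Lemma~\ref{rows} gives progressions $I_0,I_1$ of difference $d$ and total
length at most $k+b$ covering the two rows.

Since $d$ is an integer combination of differences within the larger row, it
is the first coordinate of a vector of $\Lambda$ parallel to the two lines.
The endpoints of each $I_i$ belong to its row, so the whole of $I_i$ lifts
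to points of $R$ on the line of that row. By \eqref{inj}, the sets $2I_0$,
$I_0+I_1$ and $2I_1$ are pairwise disjoint.
\end{proof}

\section{Proof of Proposition~\ref{cyclic}}

For nonempty $V\subseteq G$ and for $z\in G$, put
\[
\partial V=|S+V|-m-|V|+1,\qquad \|z\|=|(S+z)\setminus S|.
\]
Note that $\|{-z}\|=\|z\|$ and $\|z+z'\|\le\|z\|+\|z'\|$. By Kneser's theorem,
\begin{equation}\label{kn}
\partial V\ge\partial K,\quad\text{where $K$ is the stabiliser of $S+V$.}
\end{equation}
Let $\mu$ be the minimum of $\partial H$ over the nonzero proper subgroups
$H$ of $G$, with $\mu=\infty$ if there are none.

The residue $0$ has three representatives $0,n,2n$ in $2A$. Every other
residue in $S$ has exactly two, of the form $a$ and $a+n$. Let $r$ be the
number of residues \emph{outside} $S$ with two representatives in $2A$. Then
\begin{equation}\label{count}
|2A|=|2S|+|A|+r,\qquad\text{that is,}\qquad |2S|=2m-1+b-r.
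\end{equation}
Thus $\partial S=b-r$, and $2S$ misses at least $h+1-b\ge b+2$ residues.

\subsection*{Excluding subgroups}

\begin{step}
If $\mu\le h/2$, then $\mu\ge-b-1$, and some nonzero subgroup $H$ satisfies
$\|z\|\le\mu+2b+3$ for all $z\in H$.
\end{step}

\begin{proof}
Let $H$ attain $\mu$. Let $N$ be its order and $d$ its index, and let $S$
meet $s$ of its cosets. Then $(s-1)N=m-1+\mu<n/2$, so $2s-1\le d$. Since
$\gcd(A)=1$, we have $s\ge2$. Hence $d\ge3$, and $s\ge3$ by \eqref{three}.

If $V$ is a union of $j$ cosets of $H$, where $1\le j\le s$, then $S+V$
consists of at least $s+j-1$ cosets. Indeed, either $S+V=G$, or
$\partial V\ge\mu=\partial H$ by \eqref{kn}.

Split $A$ into its classes $A_1,\dots,A_s$ modulo $d$, with sizes
$a_1\ge\dots\ge a_s$. The sets $A_1+A_i$ lie in $s$ distinct classes. For
$j=2,\dots,s$ in turn, the previous paragraph lets us choose one further
class that meets $A+(A_1\cup\dots\cup A_j)$. This class contains at least
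$a_j+a_s-1$ elements of $2A$. Using $(s-1)a_1+a_s\ge k$, we get
\begin{align*}
|2A|&\ge\sum_{i=1}^s(a_1+a_i-1)+\sum_{j=2}^s(a_j+a_s-1)\\
&=2k+(s-1)(a_1+a_s)-2s+1\ \ge\ 3k-3+(s-2)(a_s-2).
\end{align*}
So $a_s\le b+2$. Let $P$ be the union of the cosets of $H$ corresponding to
$A_1,\dots,A_{s-1}$. Then $|S\setminus P|\le b+2$ and $|P|=m-1+\mu$, so
$0\le|P\setminus S|\le\mu+b+1$. Finally, for $z\in H$ we have $P+z=P$, and
hence $\|z\|\le|S\setminus P|+|P\setminus S|\le\mu+2b+3$.
\end{proof}

In particular $\mu\ge-b-1$ in all cases. Since $2S\ne G$ and
$\partial\{0\}=0$, inequality \eqref{kn} gives $\partial S\ge-b-1$. Therefore
\begin{equation}\label{few}
r\le2b+1\le m/100.
\end{equation}

\begin{step}
Every nonzero subgroup $H$ of $G$ contains an element $z$ with $\|z\|>m/100$.
\end{step}

\begin{proof}
Suppose not, and put $N=|H|\ge2$. Let $P$ be the union of the cosets of $H$
that contain at least $0.9N$ points of $S$. Each point of $S\setminus P$ is
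moved out of $S$ by at least a tenth of the elements of $H$. Averaging
$\|z\|$ over $H$ thus gives $|S\setminus P|\le0.1m$, and so
$|P|\ge|S\cap P|\ge0.9m$.

Above each coset in $P$ lie at least $0.9N$ elements of $A\setminus\{n\}$.
So above each coset in $2P$ lie at least $1.8N-1\ge1.3N$ elements of
$2A\setminus\{2n\}$, and at least $0.3N$ residues in that coset have two
representatives in $2A$. By \eqref{few},
\[
0.3\,|2P\setminus P|\le r+|S\setminus P|\le0.11m,
\qquad\text{whence}\qquad |2P\setminus P|<|P|/2.
\]
By (K1), $P$ lies in one coset of the stabiliser $K$ of $2P$, so $2P$ is a
coset of $K$. As $2P$ meets $P$, it follows that $P\subseteq K=2P$. Hence
\[
|K|<\tfrac32|P|\le\tfrac53|S\cap K|<n.
\]
If $S$ met three cosets of $K$, we would have $|2S|\ge3|S\cap K|\ge2.7m$,
contrary to \eqref{count}. So $K$ has index $2$, by \eqref{three}.

Let $A_0$ and $A_1$ be the sets of even and odd elements of $A$; thus
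$0,n\in A_0$. The image $S\cap K$ of $A_0$ fills more than half of $K$, so
$2(S\cap K)=K$ and $\gcd(A_0)=2$. Counting representatives as in
\eqref{count} gives $|2A_0|\ge n/2+|A_0|$. Applying \eqref{ls} to
$\{a/2:a\in A_0\}$ and $\{(a-1)/2:a\in A_1\}$, and using $n/2\ge k-2$, gives
$|A_0+A_1|\ge k+|A_1|-2$. Therefore
\[
3m+b=|2A|\ge n/2+2k-2=3m+h/2,
\]
contrary to \eqref{long}.
\end{proof}

Steps 1 and 2 together give
\begin{equation}\label{mu}
\mu>\min\{h/2,\ m/200\}\ge b.
\end{equation}

\subsection*{A small auxiliary set}

\begin{step}
There is a set $X\subseteq G$ with $\partial X\le b$ whose size $x$ satisfies
$b+2\le x\le10^{-5}m$.
\end{step}

\begin{proof}
Consider the pairs $(X,Y)$ of subsets of $G$ with
\[
0\notin S+X+Y,\qquad |X|+|Y|=n-m+1-b,\qquad |X|,|Y|\ge b+2.
\]
One such pair has $Y=S$ and $X$ a set of $h+1-b$ residues outside $-2S$.
Choose a pair with $x=|X|$ least. The conditions are symmetric in $X$ and
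$Y$, so $x\le\min\{|Y|,m,h+1\}$. The set $Z=G\setminus Y$ contains $-(S+X)$
and has size $m+x-1+b$. Thus $\partial X\le b$.

For $z\in G$, Dyson's transform $X'=X\cap(Y+z)$, $Y'=Y\cup(X-z)$ satisfies
$X'+Y'\subseteq X+Y$ and $|X'|+|Y'|=|X|+|Y|$. If $z\in X-Z$, then $X'\ne X$,
so $|X'|\le b+1$ by minimality. Hence each $z\in X-Z$ has
$|X\cap(Z+z)|\ge x-b-1$ representations as a difference, and
\[
|X-Z|\le\frac{x|Z|}{x-b-1}=|Z|+\Delta,
\qquad\text{where }\Delta=\frac{(b+1)|Z|}{x-b-1}.
\]
Suppose that $x>10^{-5}m$. From $|Z|\le3m$ and $x-b-1\ge x/2$ we get
$\Delta\le2.4\cdot10^{-6}m$. So $b+\Delta<x/3\le h/2$ and $b+\Delta<m/200$.
By (K1), $X$ lies in one coset of the stabiliser $H$ of $X-Z$. Thus
$|H|\ge x\ge2$, and
\[
|S+H|\le|Z+H|=|X-Z|\le|Z|+\Delta<n,
\]
the last inequality because $\Delta<x\le|Y|$. So $H$ is a nonzero proper
subgroup with $\partial H\le b+\Delta$, contrary to \eqref{mu}.
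\end{proof}

Fix such a set $X$, translated so that $0\in X$. Since $b\le x-2$,
\begin{equation}\label{key}
|S+X|\le m+x-1+b\le m+2x-3.
\end{equation}
For $y,y'\in X$, both $S+y$ and $S+y'$ lie in $S+X$. Hence
\begin{equation}\label{norm}
\|z\|\le2x\qquad\text{for all }z\in X-X.
\end{equation}

\begin{step}
The set $X$ generates $G$.
\end{step}

\begin{proof}
Let $H\ne\{0\}$ be the subgroup generated by $X$, and split $S$ into its
nonempty intersections $S_i$ with the cosets of $H$. Suppose that $S_i+X$ is
not a whole coset of $H$. Its stabiliser $K$ is then a proper subgroup of
$H$, so $X$ meets at least two cosets of $K$. If $K\ne\{0\}$, then
$K\not\subseteq X-X$ by Step~2 and \eqref{norm}. In that case $X$ fills at
most half of each coset of $K$, and $|X+K|-|K|\ge|X+K|/2\ge x$. So, whether
or not $K=\{0\}$, Kneser's theorem gives
\[
|S_i+X|\ge|S_i|+x-1.
\]
By \eqref{key}, this happens for at most one $i$. Consequently
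$|S+H|\le|S+X|+|H|-x$, that is, $\partial H\le\partial X\le b$. By
\eqref{mu}, $H=G$.
\end{proof}

\subsection*{Lifting to the integers}

Let $B=\{z\in G:\|z\|\le m/4\}$ and $f(z)=|S\cap(S+z)|=m-\|z\|$. Since
$\sum_zf(z)=m^2$, we have $|B|\le4m/3$.

\begin{step}
Some nontrivial character $\chi$ of $G$ satisfies $|\chi(z)-1|\le32\|z\|/m$
for all $z\in G$.
\end{step}

\begin{proof}
By \eqref{norm}, $jX\subseteq B$ for $j=\lfloor m/(8x)\rfloor$. So Step~4 and
(K2) give $|B|\ge m/16$. On $B$ we have $f-m^2/n\ge m/4$, since $n>2m$. Write
$\widehat S(\chi)=\sum_{a\in S}\chi(a)$ and
$M=\max_{\chi\ne1}|\widehat S(\chi)|$. Parseval's identity, used twice, gives
\[
\frac m{16}\Big(\frac m4\Big)^2\le\sum_z\Big(f(z)-\frac{m^2}n\Big)^2
=\frac1n\sum_{\chi\ne1}|\widehat S(\chi)|^4\le M^2m.
\]
So $M\ge m/16$. For a character $\chi\ne1$ attaining $M$,
\[
M\,|\chi(z)-1|=\Big|\sum_{a\in S+z}\chi(a)-\sum_{a\in S}\chi(a)\Big|
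\le2\|z\|.\qedhere
\]
\end{proof}

\begin{step}
After a translation of $X$, there are a generator $g$ of $G$, a positive
integer $\ell<54x$ and a set of integers $\widetilde X\subseteq[0,\ell]$ with
$0\in\widetilde X$ and $\gcd(\widetilde X)=1$, such that
\[
X=\{jg:j\in\widetilde X\},\qquad\text{and}\qquad
\|jg\|\le864x\quad\text{for }0\le j\le2\ell.
\]
\end{step}

\begin{proof}
Recall that $|e^{2\pi it}-1|\ge4|t|$ for $|t|\le1/2$. By Step~5 and
\eqref{norm}, any two points of $\chi(X)$ are at most $16x/m<10^{-3}$ of a
turn apart. We may thus translate $X$ so that $0\in X$ and
$\chi(y)=e^{2\pi it_y}$ for $y\in X$, with $t_0=0$ and $0\le t_y\le16x/m$.
The translated set still generates $G$, since $X-X$ is unchanged.

Let $\Gamma$ be the subgroup of $G\times\R$ generated by
$\widetilde X=\{(y,t_y):y\in X\}$, and let $\varphi:\Gamma\to G$ and
$\theta:\Gamma\to\R$ be the projections. Then $\varphi$ is onto, and
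$\chi(\varphi(\gamma))=e^{2\pi i\theta(\gamma)}$ on $\Gamma$. Choose
$w\in\widetilde X$ with $\theta(w)$ largest. As $\chi\ne1$, we have
$\theta(w)>0$. Let $W$ be the image of $\widetilde X$ in $Q=\Gamma/\Z w$. It
contains $0$ and generates $Q$. Also $|W|\ge x/2$, because a coset of $\Z w$
contains at most two points of $\widetilde X$.

We first bound $|Q|$. Put $J=\lfloor m/(40x)\rfloor\ge216$. On the sumset
$(2J)\widetilde X$ we have $0\le\theta<1$, so $\varphi$ is injective there.
By \eqref{norm}, $\varphi$ maps this sumset into $B$. The sumset contains
$J\widetilde X+\{0,w,\dots,Jw\}$, so
\[
(J+1)\,|JW|\le|B|\le4m/3,\qquad\text{whence}\qquad |216W|\le|JW|<54x.
\]
But (K2) gives $|216W|\ge\min\{|Q|,54x\}$. Thus $Q=216W$ and $|Q|<54x$.

Every $\gamma\in\Gamma$ can now be written as $\gamma'+qw$ with
$\gamma'\in216\widetilde X$ and $q\in\Z$. If
$0\le\theta(\gamma)\le2\theta(w)$, then $|q|\le216$, and \eqref{norm} gives
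\begin{equation}\label{local}
\|\varphi(\gamma)\|\le432\cdot2x=864x<m/100.
\end{equation}
This applies in particular to the subgroup
$\ker\theta\subseteq G\times\{0\}$, which is therefore trivial by Step~2. So
$\theta$ embeds $\Gamma$ in $\frac1n\Z$, and we may identify $\Gamma$ with
$\Z$ in such a way that $\theta$ is increasing. Then $w$ becomes the integer
$\ell=|Q|$, and $\widetilde X$ becomes a subset of $[0,\ell]$ that generates
$\Z$. Take $g=\varphi(1)$. The bound on $\|jg\|$ is \eqref{local}.
\end{proof}

\begin{step}
The set $S$ is disjoint from $\{z+jg:0\le j<\ell\}$ for some $z\in G$.
\end{step}

\begin{proof}
Suppose not. Then every set $\{z+jg:0\le j<2\ell\}$ contains $a+X$ for some
$a\in S$. So there are at least $(n-m)x>mx$ pairs $(z,j)$ with $z\notin S$,
$0\le j<2\ell$ and $z+jg\in S+X$. For fixed $j$, the number of such $z$ is
\[
|(S+X)\setminus(S+jg)|\le|(S+X)\setminus S|+\|jg\|\le866x.
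\]
Hence $m<1732\,\ell<1732\cdot54\,x<10^5x$, contrary to Step~3.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{cyclic}]
Cut $G$ at the gap given by Step~7. This gives $S=\{jg:j\in\widetilde S\}$
for a set $\widetilde S$ of $m$ integers with $\diam\widetilde S<n-\ell$. The
set $\widetilde S+\widetilde X$ has diameter less than $n$, so by \eqref{key}
\[
|\widetilde S+\widetilde X|=|S+X|\le m+x-1+b<m+2x-2.
\]
Since $x\le m$, inequality \eqref{split} shows that
$\gcd(\widetilde S-\widetilde S)=1$. Also
$\diam\widetilde S\ge m-1>\ell\ge\diam\widetilde X$. So \eqref{ls} gives
$\diam\widetilde S+x\le m+x-1+b$. Take $u=\min\widetilde S$ and
$v=\max\widetilde S$. This proves Proposition~\ref{cyclic}, and with it
Theorem~\ref{main}.
\end{proof}

\end{document}
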